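\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\q}{\mathfrak q}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\vs}{\par\vspace{5mm}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\Large\sc Local cohomology and thickenings of\\ arrangements of subspaces.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vs\noindent{\bf 0.\ Introduction.}\vs

Fix a field $k$ and put $R=k[x_1,\dots,x_n]$. We consider a finite union
$X\subset\Aff^n_k$ of linear subvarieties, its radical ideal $I\subset R$,
and the cohomological dimension $\cd(I)=\max\{r\mid H^r_I(R)\ne0\}$. Our
subject is whether the vanishing of the modules $H^r_I(R)$ is always
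explained by a finite free resolution.\vs

For monomial ideals it is. Lyubeznik \cite{Ly1} proved that
$\cd(I)=\pd_R(R/I)$, and Musta\c{t}\u{a} \cite{Mu} that $\Ext^r_R(R/I,R)$
embeds in $H^r_I(R)$ (see also \cite{EMS}). For an arbitrary arrangement,
\`Alvarez Montaner, Garc\'{\i}a L\'opez and Zarzuela \cite{AGZ} computed the
composition factors of $H^r_I(R)$ from the intersection poset of $X$; see
\cite{CT,TV} for recent work. The resolution of $R/I$, however, is not
governed by the poset, and it may be longer than $\cd(I)$.\vs

Since local cohomology only sees the radical, one should allow non-reduced
structures on $X$. In positive characteristic, Peskine and Szpiro \cite{PS}
proved that $\cd(J)\le\pd_R(R/J)$ for every ideal $J$. It is natural to ask
for a converse. In particular, if $H^r_I(R)\neq0$ for only one $r$, must $I$
be the radical of a Cohen--Macaulay ideal? Such radicals are called
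set-theoretically Cohen--Macaulay. Necessary conditions for this property are
studied in \cite{SW,Va,EB}.\vs

We show that for arrangements the converse is true if variables may be added,
and false otherwise. For $m\ge0$ put $S=R[y_1,\dots,y_m]$ and
$I'=IS+(y_1,\dots,y_m)$, so that $I'$ is the ideal of $X$ in $\Aff^{n+m}_k$
and $\cd(I')=\cd(I)+m$. A {\it thickening} of $X$ is an ideal $J\subset S$,
for some $m$, with $\sqrt J=I'$. Every affine $k$-scheme of finite type whose
reduction is $X$ arises in this way. Our main result is that, over any field,
\[
\cd(I)=\min\{\,\pd_S(S/J)-m\ \mid\ J\subset S\mbox{ a thickening of }X\,\}.
\]
Moreover the minimum is attained by a thickening for which all the maps
$\Ext^r_S(S/J,S)\to H^r_{I'}(S)$ are injective, and whose $\Ext$ modules have
filtrations with the multiplicities found in \cite{AGZ}. Thus the theorems of
Lyubeznik and Musta\c{t}\u{a} extend to all arrangements. As a consequence we
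obtain a criterion, in terms of the poset, for $X$ to be the reduction of a
Cohen--Macaulay or a Gorenstein scheme.\vs

The thickening is constructed in section 1, as the ring of sections of a
flasque sheaf of Cohen--Macaulay rings on the poset. Rings of sections were
studied by Yuzvinsky \cite{Yu} and by Brun, Bruns and R\"omer \cite{BBR}, and
the corresponding spectral sequences in \cite{ABZ}. The new point is that the
sheaf can be made flasque while the reduced ring of sections remains $R/I$.
In section 2 we compute the $\Ext$ modules, using the degeneration argument
of \cite{AGZ}. The formula above is proved in section 3. These results also
cover suitable unions of non-linear varieties.\vs

In section 4 we show that the new variables are needed. In every
characteristic other than two there is a union of ten planes in $\PP^4$ whose
ideal has a single non-zero local cohomology module and is not
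set-theoretically Cohen--Macaulay. We know of no earlier ideal with these two
properties in characteristic zero. By section 3 the same planes support an
arithmetically Gorenstein scheme in a larger projective space, so being
set-theoretically Cohen--Macaulay depends on the embedding. We do not
determine the least possible $m$, nor the number of equations needed to
define an arrangement.\vs

For an element $p$ of a finite poset $P$, the order complex of
$\{q\mid q>p\}$ is written $K(>p)$. The empty complex has reduced homology
$k$ in degree $-1$. A subset $D\subset P$ is a {\it lower set} if
$q<p\in D$ implies $q\in D$. All closed sets $X$ are assumed non-empty.

\vs\noindent{\bf 1.\ Flasque diagrams of thickenings.}\vs

We will use only the following properties of an arrangement.\vs

\noindent{\bf Definition:} Let $\{X_p\}_{p\in P}$ be a finite set of
non-empty closed subsets of $\Aff^n_k$, ordered by inclusion, with radical
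ideals $I_p$. It is {\it admissible} if:
\begin{enumerate}
\item[a)] Each $X_p\cap X_q$ is a (possibly empty) union of members of the
family.
\item[b)] Each $X_p$ has pure codimension $h(p)$, and $h(q)>h(p)$ if $q<p$.
\item[c)] Every power of $I_p$ contains an ideal $\q$ with $\sqrt\q=I_p$ and
$R/\q$ Cohen--Macaulay.
\end{enumerate}

The non-empty intersections of components of a linear arrangement form an
admissible family. More generally, c) holds if $X_p$ is smooth (take powers
of $I_p$) or a set-theoretic complete intersection (take powers of the
equations). In positive characteristic it holds as soon as $I_p$ is
set-theoretically Cohen--Macaulay (take Frobenius powers). Until the end of
section 3 we fix an admissible family, with union $X$, and we write $I$ for
the radical ideal of $X$ and $I'_p=I_pS+(y_1,\dots,y_m)$.\vs

Functions on the $X_p$ which agree on the intersections need not come from a
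function on $X$, as three concurrent lines in a plane show. They do if they
agree to high order:\vs

\noindent(1.1) {\bf Lemma:} {\it For every $a\ge1$ there is $b\ge a$ with the
following property. Let $D\subset P$ be a lower set and let $(u_q)_{q\in D}$
be elements of $R$ with $u_p-u_q\in I_q^{\,b}$ whenever $q<p$. Then there is
$u\in R$ with $u-u_q\in I_q^{\,a}$ for all $q\in D$.}\vs

\noindent{\it Proof:} There are finitely many $D$, so we may treat one at a
time. We use induction on $|D|$, for all $a$ simultaneously, the case
$D=\emptyset$ being trivial. Let $p$ be maximal in $D$, put
$D'=D\setminus\{p\}$ and $\mathfrak a=\bigcap_{q\in D'}I_q^{\,a}$. By a), the
zero set of $I_p^{\,a}+\mathfrak a$ is $\bigcup_{q<p}X_q$, so this ideal
contains a power of $\prod_{q<p}I_q$. Repeated use of the Artin--Rees lemma
gives $a'\ge a$ with
\[
\textstyle\bigcap_{q<p}I_q^{\,a'}\subset I_p^{\,a}+\mathfrak a .
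\]
Let $b\ge a'$ be the integer given by induction for $D'$ and $a'$. Then there
is $u'\in R$ with $u'-u_q\in I_q^{\,a'}$ for all $q\in D'$. For $q<p$ we get
$u_p-u'\in I_q^{\,a'}$. Hence $u_p-u'=v+w$ with $v\in I_p^{\,a}$ and
$w\in\mathfrak a$, and we take $u=u'+w$. $\square$\vs

\noindent(1.2) {\bf Proposition:} {\it There are an integer $m\ge0$ and
ideals $J_p\subset S=R[y_1,\dots,y_m]$, with $J_p\subset J_q$ for $q<p$, such
that:
\begin{enumerate}
\item $\sqrt{J_p}=I'_p$ and $S/J_p$ is Cohen--Macaulay, for all $p\in P$.
\item The map $S\to\varprojlim_{q\in D}S/J_q$ is surjective for every lower
set $D\subset P$.
\end{enumerate}}

\noindent{\it Proof:} Number the elements $p_1,\dots,p_s$ of $P$ so that each
$D_j=\{p_1,\dots,p_j\}$ is a lower set. Put $a_{s+1}=1$ and, for
$j=s,\dots,0$, let $a_j$ be the integer $b$ which (1.1) attaches to
$a=a_{j+1}$.

We construct finite $R$-algebras $C_p$, with transitive homomorphisms
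$C_p\to C_q$ for $q<p$. For a lower set $D$ we write
$C_D=\varprojlim_{q\in D}C_q$, and we write $C_{<p}$ when
$D=\{q\mid q<p\}$. At stage $j$ the algebras $C_p$ with $p\in D_j$ will have
been defined, and the following will hold:
\begin{enumerate}
\item[($\alpha$)] $C_p$ is Cohen--Macaulay and $C_p\to C_{<p}$ is surjective.
\item[($\beta$)] There are $R$-algebra homomorphisms
$\varepsilon_p:C_p\to R/I_p^{\,a_j}$ with nilpotent kernels, compatible with
the maps $C_p\to C_q$ and $R/I_p^{\,a_j}\to R/I_q^{\,a_j}$.
\end{enumerate}
At stage $0$ there is nothing to do. Suppose that stage $j$ has been reached,
and let $D\subset D_j$ be a lower set. Given $c=(c_q)\in C_D$, apply (1.1) to
representatives of the elements $\varepsilon_q(c_q)$. We obtain $u\in R$ such
that $\nu=c-u$ satisfies
\begin{equation}\label{nu}
\varepsilon_q(\nu_q)\equiv0 \pmod{I_q^{\,a_{j+1}}}\qquad\mbox{for all }q\in D.
\end{equation}
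By ($\beta$), such an element $\nu$ is nilpotent. Thus the finite $R$-module
$C_D$ is generated by $1$ and by nilpotent elements $\nu_1,\dots,\nu_e$
satisfying (\ref{nu}).

Assume $j<s$, put $p=p_{j+1}$, and choose such generators for $C_{<p}$. Since
$I_p\subset I_q$ for $q<p$, there is $N\ge a_{j+1}$ with $I_p^NC_{<p}=0$ and
$\nu_i^N=0$ for all $i$. Choose $\q\subset I_p^N$ as in c) and define
\[
C_p=(R/\q)[z_1,\dots,z_e]/(z_1^N,\dots,z_e^N).
\]
This ring is Cohen--Macaulay, and $z_i\mapsto\nu_i$ defines a surjection
$C_p\to C_{<p}$. Define $\varepsilon_p:C_p\to R/I_p^{\,a_{j+1}}$ by
$z_i\mapsto0$, and replace each $\varepsilon_q$, $q\in D_j$, by its reduction
modulo $I_q^{\,a_{j+1}}$. These maps are compatible by (\ref{nu}), so we have
reached stage $j+1$.

At stage $s$, the algebra $C_P$ is generated over $R$ by nilpotent elements
$\nu_1,\dots,\nu_m$. Map $S$ onto $C_P$ by $y_i\mapsto\nu_i$. If $p$ is
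maximal in a lower set $D$, then
\begin{equation}\label{fib}
C_D=C_{D\setminus\{p\}}\times_{C_{<p}}C_p ,
\end{equation}
and by ($\alpha$) the map $C_D\to C_{D\setminus\{p\}}$ is surjective.
Therefore $S\to C_D$ is surjective for every lower set $D$. Taking
$D=\{q\mid q\le p\}$ gives $C_p=S/J_p$ for an ideal $J_p$. Its radical is
$I'_p$, because the $y_i$ are nilpotent in $C_p$ and the reduction of $C_p$
is $R/I_p$ by ($\beta$). $\square$\vs

\noindent(1.3) {\it Remark:} Suppose that $P$ is the intersection poset of an
arrangement of subspaces through the origin. Then the construction can be
done with non-negatively graded algebras $C_p$ equal to $k$ in degree zero.
Indeed, take $\q$ homogeneous and, for $c$ homogeneous, replace $u$ by its
component of the same degree. Since $P$ has a least element, $C_D$ is $k$ in
degree zero for $D\ne\emptyset$, so the non-zero $\nu_i$ have positive
degree. Hence the $J_p$ are homogeneous for a grading of $S$ with
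$\deg x_i=1$ and $\deg y_i>0$.

\vs\noindent{\bf 2.\ Filtrations on Ext modules.}\vs

For $r\in\ZZ$ and $p\in P$ put
\[
\mu_{r,p}=\dim_k\tilde H_{h(p)-r-1}(K(>p);k).
\]
For a linear arrangement in characteristic zero, these numbers are the
multiplicities of the characteristic cycle of $H^r_I(R)$, by \cite{AGZ}. We
fix ideals $J_p\subset S$ as in (1.2) and put $J=\bigcap_pJ_p$. This is a
thickening of $X$. With the notation of the last proof, $S/J_p=C_p$ and
$S/J=C_P$.

Let $\mathcal K^\bullet$ be the Roos cochain complex of the diagram $(C_p)$.
Its terms are $\mathcal K^i=\bigoplus_{p_0<\dots<p_i}C_{p_0}$, and its
differential is the alternating sum over omitted indices, with the map
$C_{p_1}\to C_{p_0}$ applied when $p_0$ is omitted.\vs

\noindent{\bf Lemma:} {\it $\mathcal K^\bullet$ is a resolution of $S/J$.}\vs

\noindent{\it Proof:} Clearly $H^0(\mathcal K^\bullet)=C_P$. Filter the
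diagram by the subdiagrams
$q\mapsto\ker(C_q\to C_{D_j\cap\{\le q\}})$, $0\le j\le s$. By (\ref{fib})
and the surjectivity of the restriction maps, the $j$-th quotient is
constant, with value $\ker(C_{p_j}\to C_{<p_j})$, on $\{q\mid q\ge p_j\}$ and
is zero elsewhere. Its Roos complex is the simplicial cochain complex of a
poset with a least element, and so it has no cohomology in positive degrees.
$\square$\vs

\noindent(2.1) {\bf Theorem:} {\it For every $r$, the natural map
\[
\Ext^{r+m}_S(S/J,S)\longrightarrow H^{r+m}_{I'}(S)
\]
is injective. Its source and target have finite increasing filtrations
$\{G_j\}$ and $\{F_j\}$, with $G_j$ the preimage of $F_j$, such that
\begin{align*}
G_j/G_{j-1}&\cong\textstyle\bigoplus_{h(p)=j}\Ext^{j+m}_S(S/J_p,S)^{\oplus\mu_{r,p}},\\
F_j/F_{j-1}&\cong\textstyle\bigoplus_{h(p)=j}H^{j+m}_{I'_p}(S)^{\oplus\mu_{r,p}}.
\end{align*}}

\noindent{\it Proof:} Let $E^\bullet$ be the minimal injective resolution of
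$S$. The module $E^i$ is the direct sum of the injective hulls
$E(S/\mathfrak p)$ over the primes $\mathfrak p$ of height $i$.

Fix $p$ and put $h=h(p)+m$. We have $\Ext^i_S(S/J_p,S)=0$ for $i\ne h$,
because $S/J_p$ is Cohen--Macaulay of pure codimension $h$. Also
$H^i_{I'_p}(S)=0$ for $i\ne h$: by c), $H^i_{I_p}(R)$ is a direct limit of
modules $\Ext^i_R(R/\q,R)$, which vanish for $i\ne h(p)$, and adding the
variables shifts the degree by $m$. Since $\Gamma_{I'_p}(E^{h-1})=0$, there
are inclusions
\begin{equation}\label{inc}
0\neq\Ext^h_S(S/J_p,S)\subset H^h_{I'_p}(S)\subset E^h .
\end{equation}
In particular, all associated primes of these modules have height $h$.

Consider the total complexes of the two double complexes
\[
\mathcal A=\Hom_S(\mathcal K^\bullet,E^\bullet)=
\bigoplus_{p_0<\dots<p_i}(0:_{E^\bullet}J_{p_0})\ \subset\
\mathcal B=\bigoplus_{p_0<\dots<p_i}\Gamma_{I'_{p_0}}(E^\bullet),
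\]
where chains of length $i$ are placed in degree $-i$. By the lemma, the
augmentation $\mathcal A\to(0:_{E^\bullet}J)$ is a quasi-isomorphism. So is
$\mathcal B\to\Gamma_{I'}(E^\bullet)$, as in \cite[Section 1]{AGZ}. Indeed, a
summand $E(S/\mathfrak p)$ contributes the chain complex of the poset
$\{p\mid I'_p\subset\mathfrak p\}$ with coefficients in $E(S/\mathfrak p)$.
This poset is empty if $I'\not\subset\mathfrak p$, and by a) it has a least
element otherwise. Thus $\mathcal A\subset\mathcal B$ induces in cohomology
the map in the statement.

The chains with $h(p_0)\le j$ span subcomplexes
$\mathcal A_j\subset\mathcal B_j$. The chains with $p_0=p$ correspond to the
simplices of $K(>p)$, including the empty one, and therefore
\[
\mathcal A_j/\mathcal A_{j-1}=\textstyle\bigoplus_{h(p)=j}
(0:_{E^\bullet}J_p)\otimes_k\tilde C_{\bullet-1}(K(>p);k),
\]
where $\tilde C_\bullet$ is the reduced chain complex. The same holds for
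$\mathcal B$ with $\Gamma_{I'_p}(E^\bullet)$. The cohomology modules of these
quotients in degree $r+m$ are the two direct sums in the statement.

We claim that all connecting maps
$H^i(\mathcal A_j/\mathcal A_{j-1})\to H^{i+1}(\mathcal A_{j-1})$ vanish. By
induction on $j$, the target is an iterated extension of modules whose
associated primes have height less than $j+m$. The source is supported in
codimension $j+m$, so it has no non-zero map to the target. The same argument
applies to $\mathcal B$. We may therefore take $G_j=H^{r+m}(\mathcal A_j)$
and $F_j=H^{r+m}(\mathcal B_j)$. The maps $G_j/G_{j-1}\to F_j/F_{j-1}$ are
injective by (\ref{inc}), which gives the remaining assertions. $\square$\vs

\noindent(2.2) {\bf Corollary:} {\it For the thickening $J$ above,}
\[
\pd_S(S/J)-m=\cd(I)=\max\{r\mid\mu_{r,p}\ne0\mbox{ for some }p\in P\}.
\]

\noindent{\it Proof:} The projective dimension of $S/J$ is the largest $i$
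with $\Ext^i_S(S/J,S)\ne0$, and $\cd(I')=\cd(I)+m$. Now apply (2.1) and
(\ref{inc}). $\square$\vs

\noindent(2.3) {\it Remark:} A filtration of this shape is stated for the
reduced ideals in \cite[(1.4), iii)]{AGZ}, in the numbering of the preprint.
It need not exist without thickening. For $I=(x_1x_2(x_1+x_2))$ in
$k[x_1,x_2]$, it would give a submodule of colength $2$ in
$\Ext^1_R(R/I,R)\cong R/I$ isomorphic to the direct sum of the coordinate
rings of the three lines. Any such submodule lies in the sum of the
annihilators of the three linear forms. This sum is $(x_1,x_2)^2/I$, which
has colength $3$.

\vs\noindent{\bf 3.\ Cohomological vs.\ projective dimension.}\vs

It remains to see that no thickening does better than the one we have built.
In characteristic zero this needs an argument, since there the
Peskine--Szpiro inequality fails for general ideals.\vs

\noindent(3.1) {\bf Theorem:} {\it Let $X\subset\Aff^n_k$ be an arrangement
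of linear subvarieties, or more generally the union of an admissible family,
and let $I$ be its ideal. Then
\[
\cd(I)=\min\{\,\pd_S(S/J)-m\ \mid\ J\subset S=R[y_1,\dots,y_m]
\mbox{ a thickening of }X\,\}.
\]
If $X$ is an arrangement of subspaces through the origin, the minimum is
attained by an ideal which is homogeneous for the standard grading of
$S$.}\vs

\noindent{\it Proof:} By (2.2) the value $\cd(I)$ is attained. Let $J\subset
S$ be any thickening. In positive characteristic,
$\cd(I)+m=\cd(J)\le\pd_S(S/J)$ by \cite[III, Proposition 4.1]{PS}.

Suppose that $k$ has characteristic zero. For each $p$ choose one
Cohen--Macaulay ideal $\q_p$ with radical $I_p$. Choose a finitely generated
subring $A\subset k$ over which the following are defined: the ideals $J$ and
$\q_p$; projective resolutions of $S/J$ and of the $R/\q_p$ of minimal
length; and the finitely many inclusions between powers of ideals which
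express the order on $P$, condition a), and the equality $V(J)=X$. After
localizing $A$, generic flatness allows us to assume that, modulo any maximal
ideal of $A$, the resolutions remain exact and the zero set $\bar X_p$ of
$\q_p$ is non-empty of dimension $n-h(p)$. We choose a maximal ideal whose
residue field $\kappa$ has characteristic so large that each $K(>p)$ has the
same Betti numbers over $\kappa$ as over $k$.

The reduction of $R/\q_p$ has projective dimension at most $h(p)$, so it is
Cohen--Macaulay of pure codimension $h(p)$. No new inclusion
$\bar X_q\subset\bar X_p$ appears, because by a) it would make $\bar X_q$ a
union of members of larger codimension. Condition c) holds by taking
Frobenius powers. Thus $\{\bar X_p\}$ is an admissible family over $\kappa$
with the same numbers $\mu_{r,p}$. By (2.2), the ideal $\bar I$ of its union
satisfies $\cd(\bar I)=\cd(I)$. The reduction of $J$ is a thickening of this
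union, and the first case gives $\cd(\bar I)+m\le\pd_S(S/J)$.

For the last assertion, take $J$ as in (1.3) and substitute
$y_i^{\deg y_i}$ for $y_i$. This is a finite free base change. It preserves
the radical and the projective dimension, and makes $J$ homogeneous for the
standard grading. $\square$\vs

\noindent(3.2) {\bf Corollary:} {\it With $X$ as in (3.1), let $c$ be the
height of $I$. The following are equivalent:
\begin{enumerate}
\item $H^r_I(R)=0$ for all $r\ne c$.
\item $\tilde H_i(K(>p);k)=0$ for all $p\in P$ and all $i\ne h(p)-c-1$.
\item $X$ is the reduction of an equidimensional Cohen--Macaulay affine
$k$-scheme of finite type.
\item $X$ is the reduction of an equidimensional Gorenstein affine $k$-scheme
of finite type.
\end{enumerate}
If they hold and $X$ is an arrangement of subspaces through the origin, then
$X$ has a Gorenstein thickening which is homogeneous for the standard
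grading.}\vs

\noindent{\it Proof:} Conditions i) and ii) are equivalent by (2.1). A
thickening $J$ has height $c+m$, so $S/J$ is equidimensional and
Cohen--Macaulay exactly when $\pd_S(S/J)=c+m$. Hence i) and iii) are
equivalent by (3.1). Clearly iv) implies iii). Conversely, let $B=S/J$ be as
in iii) and put $\omega=\Ext^{c+m}_S(B,S)$. The trivial extension
$B\ltimes\omega$ is Gorenstein \cite[Theorem 3.3.6]{BH} and has the same
reduction as $B$. In the graded case, shift $\omega$ into positive degrees,
add variables for its generators, and make the substitution used at the end
of the last proof. Its fibres are complete intersections, so it preserves the
Gorenstein property. $\square$\vs

For example, ii) holds for the cone over any connected union of lines in a
projective space. Every such union is therefore the support of an
arithmetically Gorenstein curve in a larger projective space.\vs

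\noindent(3.3) {\it Remarks:} i) ``Gorenstein'' cannot be improved to
``complete intersection''. Reisner's ideal, which comes from the real
projective plane, satisfies (3.2) if $\operatorname{char}k\ne2$. Yan
\cite{Ya} showed by means of \'etale cohomology that it is not a
set-theoretic complete intersection, and this obstruction persists when
variables are added.

ii) Some hypothesis on $X$ is needed in (3.1). The cone over a supersingular
abelian surface satisfies (3.2, i), by the criterion of \cite{Ly2}. A power
of Frobenius would turn any Cohen--Macaulay thickening of it into a finite
Cohen--Macaulay extension of its coordinate ring, and Bhatt \cite{Bh} proved
that there is none.

\vs\noindent{\bf 4.\ An obstruction in codimension two.}\vs

We now show that one cannot always take $m=0$. A Cohen--Macaulay ideal of
height two is determinantal, and this restricts the topology of its zero set.
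The use of the incidence variety below follows Fulton and Lazarsfeld
\cite{FL}. Cohomology of sheaves will be \'etale cohomology, and $H^i_x$
denotes cohomology with support in a closed point $x$.

Let $k$ be algebraically closed and let $\Lambda=\ZZ/\ell$, where $\ell$ is a
prime different from the characteristic. We use Artin's vanishing theorem in
the following form \cite[Corollaire 4.1.2]{BBD}: if $f:W\to V$ is an affine
morphism of varieties and $W$ is smooth of dimension $d$, then
\begin{equation}\label{artin}
H^i_x(V,Rf_!\Lambda)=0\qquad\mbox{for all }i<d\mbox{ and all closed points }x\in V .
\end{equation}

\noindent(4.1) {\bf Proposition:} {\it Let $n\ge5$, let $X\subset\Aff^n_k$ be
any closed subset and $x\in X$ a closed point. Suppose that the germ of $X$
at $x$ is the zero set of a Cohen--Macaulay ideal of height two in
$\mathcal O_{\Aff^n,x}$. Then $H^2_x(X,\Lambda)=0$.}\vs

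\noindent{\it Proof:} By the Hilbert--Burch theorem there are an affine open
neighbourhood $V$ of $x$ and a $(t+1)\times t$ matrix $\varphi$ of regular
functions on $V$ such that $X\cap V$ is the locus where $\varphi$ has rank
less than $t$. Put $M=V\times\PP^{t-1}$, let $\pi:M\to V$ be the projection,
and let
\[
Z=\{(v,\lambda)\in M\mid\varphi(v)\lambda=0\}.
\]
The set $Z$ is defined by $t+1$ sections of the ample line bundle
$\mathcal O(1)$. Its complement $j:U\to M$ is therefore the union of $t+1$
affine open sets, all smooth of dimension $n+t-1$. The \v{C}ech complex of
this covering is a left resolution of $j_!\Lambda$ of length $t$. Applying
(\ref{artin}) to its terms gives
\[
H^i_x(V,R\pi_*j_!\Lambda)=0\qquad\mbox{for }i<(n+t-1)-t=n-1 .
\]
Since $n\ge5$, this includes $i=3$. Also $H^2_x(V,R\pi_*\Lambda_M)=0$, because
$R\pi_*\Lambda_M=\bigoplus_{i=0}^{t-1}\Lambda_V[-2i]$ and $V$ is smooth of
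dimension $n$. The sequence $0\to j_!\Lambda\to\Lambda_M\to\Lambda_Z\to0$
then gives $H^2_x(V,R\pi_*\Lambda_Z)=0$.

The map $Z\to X\cap V$ is proper and surjective, and its fibres are
projective spaces. By proper base change, the cone of
$\Lambda_{X\cap V}\to R\pi_*\Lambda_Z$ has cohomology sheaves only in degrees
$\ge2$. Hence $H^2_x(X,\Lambda)$ injects into
$H^2_x(V,R\pi_*\Lambda_Z)=0$. $\square$\vs

Now let $k$ be any field. Let $\Delta$ be the six-vertex triangulation of the
real projective plane, with facets
\[
125,\ 126,\ 134,\ 136,\ 145,\ 234,\ 235,\ 246,\ 356,\ 456 .
\]
Let $v_1,\dots,v_5$ be a basis of $k^5$ and put $v_6=v_1+\dots+v_5$. For
$\sigma\in\Delta$ let $X_\sigma$ be the span of $\{v_i\mid i\in\sigma\}$, and
let $X=\bigcup_\sigma X_\sigma\subset\Aff^5_k$. This is the cone over ten
planes in $\PP^4$, and it is a linear projection of Reisner's
arrangement.\vs

\noindent(4.2) {\bf Theorem:} {\it Suppose that
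$\operatorname{char}k\ne2$, and let $I\subset R=k[x_1,\dots,x_5]$ be the
ideal of this arrangement. Then:
\begin{enumerate}
\item $H^r_I(R)=0$ for all $r\ne2$.
\item No ideal of $R$ with radical $I$, homogeneous or not, has a quotient
which is Cohen--Macaulay at the origin.
\item For some $m$, the ideal $I+(y_1,\dots,y_m)$ is the radical of a
homogeneous Gorenstein ideal of $R[y_1,\dots,y_m]$.
\end{enumerate}}

\noindent{\it Proof:} No two facets of $\Delta$ are disjoint, so the union of
two faces has at most five elements. Any five of the $v_i$ are independent.
Hence $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$. Every face of $\Delta$,
including the empty one, is an intersection of facets. So the intersection
poset of $X$ is the poset of all faces, with $h(\sigma)=5-|\sigma|$, and
$K(>\sigma)$ is the barycentric subdivision of the link of $\sigma$. For
$\sigma\ne\emptyset$ it is a sphere of dimension
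$2-|\sigma|=h(\sigma)-3$. For $\sigma=\emptyset$ it is the real projective
plane, which has no reduced homology over $k$. Thus (3.2, ii) holds with
$c=2$, and i) and iii) follow.

To prove ii) we may extend scalars and assume $k$ algebraically closed. Take
$\Lambda=\ZZ/2$. By (4.1) it is enough to show that $H^2_0(X,\Lambda)\ne0$.
The sheaf $\Lambda_X$ is resolved by the Roos complex with terms
$\bigoplus_{\sigma_0<\dots<\sigma_i}\Lambda_{X_{\sigma_0}}$, since each stalk
of this complex is the cochain complex of a poset with a least element.
Filter it by $|\sigma_0|$. The piece corresponding to $\sigma_0=\sigma$ is
\[
\Lambda_{X_\sigma}\otimes\tilde C^{\bullet-1}(K(>\sigma);\Lambda).
\]
For $\sigma\ne\emptyset$ it is quasi-isomorphic to $\Lambda_{X_\sigma}$
placed in degree $3-|\sigma|$. Its cohomology with support in the origin lies
in the single degree $2|\sigma|+3-|\sigma|\ge4$. So $H^2_0(X,\Lambda)$ is
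computed by the piece $\sigma=\emptyset$, and
\[
H^2_0(X,\Lambda)\cong\tilde H^1(\mathbb{RP}^2;\ZZ/2)\ne0 .\qquad\square
\]

\noindent(4.3) {\it Remark:} Proposition (4.1) also gives a prime ideal with
properties i) and ii). Let $X\subset\Aff^5_{\mathbb C}$ be the cone over a
smooth projection of the Veronese surface to $\PP^4$. Property i) follows
from the results of Ogus \cite{Og}, because the surface is connected and its
first Betti number is zero. On the other hand
$X\setminus\{0\}\cong(\Aff^3\setminus\{0\})/\pm1$, so the punctured germ at
the origin has a connected \'etale double cover and $H^2_0(X,\ZZ/2)\ne0$.

\end{document}
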